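# Large-scale exponents of all orders for a passive scalar in a smooth random flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study correlations of a passive scalar at distances much larger than the pumping scale, for a spatially smooth velocity that is white in time and for zero diffusivity. For points in general position we find the decay exponent of every even order in every dimension $d\ge2$, and of every odd order for $d\ge3$. In three dimensions, for $n\ge2$, the correlation functions of orders $2n-1$ and $2n$ have the common exponent $3(n-1)+\sqrt{9(n-1)^2+3}$ for even $n$ and $3(n-1)+\sqrt{9(n-1)^2+12}$ for odd $n$. In any dimension the exponent is the value of an explicit convex problem and grows as $2dn$, twice as fast as for Gaussian statistics. The results are proved by matching upper and lower bounds.

## Introduction

A scalar pumped at a scale $L$ and stirred by a smooth incompressible flow [1,2] becomes correlated at distances $r\gg L$ as well. These correlations are made by rare histories in which the observation points, traced back in time, gather in small groups. High-order correlation functions therefore measure how hard it is for a volume-preserving flow to contract many different vectors.

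Balkovsky, Falkovich, Lebedev and Lysiansky [3] posed this problem. They showed that the correlation functions $F_N$ decay as $r^{-d}$ for collinear points, and as $r^{-\Delta_N}$ with larger exponents for points in general position. For $d=2$ they deduced $\Delta_{2n}=4n-2$ from a qualitative argument based on area conservation, and confirmed it by calculation at $n=2$. For $d\ge3$ they calculated
$$\Delta_3=\Delta_4=d+(d-1)\sqrt{d/(d-2)},$$
and related this exponent to an instanton that contracts two vectors together. Later work treated diffusion in the collinear geometry [4], the decay problem [5] and non-smooth velocities [6,7]; see also the review [8]. To our knowledge, no generic exponent beyond the fourth order has been found for a smooth flow in $d\ge3$.

Here we obtain all of them. The difficulty is that $d$ or more generic vectors cannot be short at the same moment, so they must be contracted in turn, and each contraction affects the later ones. We find the best such history and prove that no other gives a slower decay. The triangular decomposition of the evolution matrix is standard [3,9,10], and the idea of contraction at constant rates with zero instanton energy comes from [3]. The new ingredients are the variational formula, a monotonicity property of its solution, and a change of basis that joins successive contractions.

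Section I states the problem and the result. The proof is in Sect. II. Closed formulas for $d=2,3$ are derived in Sect. III. Low orders, high orders and degenerate geometries in any dimension are considered in Sect. IV.

## I. Qualitative Description

The scalar obeys $\partial_t\theta+\mathbf v\cdot\nabla\theta=\phi$. Velocity differences are linear in the separation, with a Gaussian strain matrix $\hat\sigma(t)$:
$$\langle\sigma_{\alpha\beta}(t)\sigma_{\mu\nu}(t')\rangle=D\left[(d+1)\delta_{\alpha\mu}\delta_{\beta\nu}-\delta_{\alpha\nu}\delta_{\beta\mu}-\delta_{\alpha\beta}\delta_{\mu\nu}\right]\delta(t-t').\tag{1.1}$$
We set $L=1$ and $Dd=1$, and count time backwards. A separation $v$ then evolves into $W_tv$, where $\dot W=\hat\sigma W$ in the Stratonovich sense, $W_0=1$ and $\det W_t=1$.

The pumping is independent of the flow, homogeneous and white in time, with zero mean and cumulants $\chi_m$. We assume that the $\chi_m$ are continuous and non-negative, that they decay faster than any power of the largest distance between their arguments, and that $\chi_2(0)>0$. Gaussian pumping, with $\chi_m=0$ for $m>2$, is included. The steady correlation functions are
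$$F_N=\sum_{\pi}\Big\langle\prod_{b\in\pi}\int_0^\infty dt\,\chi_{|b|}\big(W_t\mathbf r_i,\ i\in b\big)\Big\rangle,\tag{1.2}$$
where $\pi$ runs over partitions of the $N$ points into blocks of at least two.

We put $\mathbf r_i=r\boldsymbol\xi_i$ with fixed $\boldsymbol\xi_i$ and let $r\to\infty$. The geometry is called *generic* if any $d$ or fewer separations $\boldsymbol\xi_i-\boldsymbol\xi_j$ whose links form no closed loop are linearly independent. Almost every geometry is generic.

Consider real sequences $q_1,q_2,\dots$ with $q_i=i$ for $i>n$. For the *window* $I_k=\{k,\dots,k+d-1\}$ define
$$\bar q_k=\frac1d\sum_{i\in I_k}q_i,\qquad V_k=\sum_{i\in I_k}(q_i-\bar q_k)^2 .$$
For $d$ consecutive integers this sum of squares equals $V_*=d(d^2-1)/12$. Put
$$\Delta_{2n}=\max\Big\{\sum_{i=1}^d(q_i-i)\ :\ V_k\le V_*\ \text{ for }k=1,\dots,n\Big\}.\tag{1.3}$$

**Main result.** *For all $d\ge2$, $n\ge1$ and generic geometry there is a constant $C$ such that, at large $r$,*
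$$r^{-\Delta_{2n}}e^{-C\sqrt{\ln r}}\ \le\ F_{2n}\ \le\ C\,r^{-\Delta_{2n}}(\ln r)^{n}.\tag{1.4}$$
*If $d\ge3$, $n\ge2$ and $\chi_3(0)>0$, then $F_{2n-1}$ obeys the same bounds, so that $\Delta_{2n-1}=\Delta_{2n}$. For $d=3$ and $n\ge2$,*
$$\Delta_{2n}=3(n-1)+\begin{cases}\sqrt{9(n-1)^2+3},& n\text{ even},\\[2pt] \sqrt{9(n-1)^2+12},& n\text{ odd}.\end{cases}\tag{1.5}$$
*In every dimension $|\Delta_{2n}-2dn|\le d(d-1)$.*

The picture behind (1.3) is a queue. Separations $v_1,\dots,v_n$ reach the pumping scale in this order, and the history has $n$ stages, some possibly of zero duration. During stage $k$ the flow shortens $v_k$ at the rate $q_k-\bar q_k$. It also prepares the next vectors, shortening $v_i$ at the rate $q_i-\bar q_k$ modulo those ahead of it in the queue. The equality $V_k=V_*$ is the zero-energy condition for that stage. Once $v_k$ has been served, it moves to the back of the queue and stands in for $v_{k+d}$, since the two are proportional modulo the vectors between them. This is why the window slides. We now turn this picture into a proof.

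## II. Analytic Calculations

Constants $C$ are independent of $r$ and $t$. We write
$$\rho_j=\frac{d+1}2-j,\qquad j=1,\dots,d,$$
for the Lyapunov exponents. Note that $|\rho|^2=V_*$.

### A. Contraction of nested subspaces

For a fixed orthogonal matrix $O$, write $W_tO=O_tT_t$, with $O_t$ orthogonal and $T_t$ upper triangular, $T_{jj}=e^{x_j}$. It is known [3,9,10] that
$$x(t)=\rho t+y(t),\qquad T_{ij}(t)=\sum_{i<l\le j}\int_0^te^{x_i(t)-x_i(s)}\,T_{lj}(s)\,dM_{il}(s)\quad(i<j).\tag{2.1}$$
Here $y$ is a standard Brownian motion in the hyperplane $\sum_j y_j=0$. The $M_{il}$ are Brownian motions of variance $2t$, independent of each other and of $y$.

We recall the derivation. By isotropy, the Itô differential $dB=O_t^T\hat\sigma O_t\,dt$ has the statistics (1.1). The Stratonovich equation reads
$$dB+\tfrac12[dB,d\Omega]=d\Omega+dT\,T^{-1},$$
where $d\Omega=O_t^TdO_t$ is antisymmetric and $d\Omega_{li}=dB_{li}$ for $l>i$. By (1.1), the commutator term is diagonal, with entries $\frac12[(d-i)-(i-1)]dt=\rho_i\,dt$. Hence $dx_i=\rho_i\,dt+dB_{ii}$ and $dM_{il}=dB_{il}+dB_{li}$. Solving the triangular system row by row gives (2.1).

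If the first $j$ columns of $O$ span $u_1,\dots,u_j$, the volume $|u_1\wedge\dots\wedge u_j|$ is multiplied by $e^{x_1+\dots+x_j}$. We also need control of lengths.

**Contraction estimate.** *Let $\sum_{j=1}^d\nu_j=0$ and $\nu_1\ge\dots\ge\nu_m$ for some $m\le d$, and put $p=\nu+\rho$. For any independent vectors $u_1,\dots,u_m$ and any $t\ge0$, the inequalities*
$$|W_tu|\le|u|\,e^{-\nu_jt+C\sqrt{1+t}}\quad\text{for all }u\in{\rm span}(u_1,\dots,u_j),\ j\le m,\tag{2.2}$$
*hold together with probability at least $\exp(-\frac12|p|^2t-C\sqrt{1+t})$. The constant depends only on $d$ and $\nu$.*

To prove this, choose the first $m$ columns of $O$ by orthogonalizing $u_1,\dots,u_m$. Take $b=C\sqrt t$ so that $\sup_{s\le t}|y(s)|\le b$ with probability at least $1/2$. By the Cameron–Martin formula, the event
$$\sup_{s\le t}|x(s)+\nu s|\le b$$
has probability at least $\frac12\exp(-\frac12|p|^2t-|p|b)$.

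Fix a path $x$ in this event and average over $M$. Apply the Itô isometry to (2.1), using $\nu_i\ge\nu_j$. Induction on $j-i$ gives, for $i\le j\le m$ and $s\le t$,
$$\langle T_{ij}(s)^2\rangle_M\le K_{j-i}\,e^{-2\nu_js},\qquad K_0=e^{2b},\quad K_l=2te^{4b}(K_0+\dots+K_{l-1}).$$
All the $K_l$ are at most $e^{C\sqrt{1+t}}$. By Chebyshev's inequality, with conditional probability at least $1/2$, each column $j\le m$ of $T_t$ has length at most $e^{-\nu_jt+C\sqrt{1+t}}$. Since the rates are ordered, (2.2) follows.

### B. The optimal sequence

Estimate (2.2) requires ordered rates. We therefore need to know that the solution of (1.3) is monotone. Let $\eta_i=1$ for $i\le d$ and $\eta_i=0$ otherwise. Window indices run over $1,\dots,n$.

**Structure of the maximum.** *There are a maximizer $q$ of (1.3) and numbers $\tau_1,\dots,\tau_n\ge0$ with the following properties. We call a window active if $\tau_k>0$.*

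1. $q_1\ge\dots\ge q_n\ge n+1$.
2. *Active windows have $V_k=V_*$, and $\bar q_k$ is non-increasing along them.*
3. *For each $i\le n$,*
$$\sum_{k:\,i\in I_k}\tau_k(q_i-\bar q_k)=\eta_i.\tag{2.3}$$

We use one simple observation. Suppose that the entries of a window, sorted by size, have all successive gaps at most $1$ and some gap less than $1$. Then $V_k<V_*$, because
$$V_k=\frac1d\sum_{i<j,\ i,j\in I_k}(q_i-q_j)^2.\tag{2.4}$$

Let $S(q)$ be the sum in (1.3). First maximize it only over the convex set $\mathcal M$ of sequences with property 1. The feasible set is compact. By the observation, the point $q_1=\dots=q_n=n+1$ satisfies all the constraints $V_k\le V_*$ strictly. The Kuhn–Tucker theorem [11] then supplies multipliers $\tau_k\ge0$, with $\tau_k(V_k-V_*)=0$, such that the maximizer $q$ minimizes
$$J=\tfrac12\sum_k\tau_kV_k-S$$
over $\mathcal M$. We show in three steps that the restriction to $\mathcal M$ has no effect.

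*Every $i\le n$ lies in an active window.* Otherwise, add the same positive number to $q_1,\dots,q_i$. The sequence stays in $\mathcal M$, no active $V_k$ changes, and $S$ increases. This contradicts the minimality of $J$. Thus $\Gamma_i=\sum_{k:\,i\in I_k}\tau_k>0$.

*The means decrease up to the last active window $K$.* We have $d(\bar q_k-\bar q_{k+1})=q_k-q_{k+d}$, which is non-negative if $k+d\le n$. Suppose that $k<K$ and $k+d>n$. If $q_K<K+d-1$, the entries of $I_K$ lie in $[n+1,K+d-1]$ and include every integer of that interval. Its length is at most $d-2$, so the observation gives $V_K<V_*$, which is impossible. Hence
$$q_k\ge q_K\ge K+d-1\ge k+d=q_{k+d}.$$
This proves $\bar q_1\ge\dots\ge\bar q_K$.

*The stationarity equations hold.* Freeze the numbers $\bar q_k$ and consider, for sequences with $q'_i=i$ at $i>n$,
$$\tilde J(q')=\tfrac12\sum_k\tau_k\sum_{i\in I_k}(q'_i-\bar q_k)^2-S(q').$$
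Then $\tilde J\ge J$, with equality at $q$. The unique unconstrained minimizer of $\tilde J$ is
$$\tilde q_i=\frac{1}{\Gamma_i}\Big(\eta_i+\sum_{k:\,i\in I_k}\tau_k\bar q_k\Big).$$
We have $\tilde q_i\ge n+1$, since all $\bar q_k\ge n+1$. To pass from $i$ to $i+1$, first add the window $i+1$. If active, it has the smallest mean of those present. Then, if $i=d$, remove the source $\eta_i$. Finally, if $i\ge d$, remove the window $i-d+1$, which if active has the largest mean. None of these operations increases the ratio, so $\tilde q\in\mathcal M$. Consequently
$$\tilde J(\tilde q)\ge J(\tilde q)\ge J(q)=\tilde J(q),$$
and $\tilde q=q$. This is (2.3), that is, $\nabla J(q)=0$. By convexity $q$ solves the unrestricted problem (1.3), and properties 1–3 are proved.

For this sequence we introduce
$$P_i=q_i-i,\qquad\alpha_i=P_i-P_{i+1},\qquad\nu^{(k)}_j=q_{k+j-1}-\bar q_k,\qquad p^{(k)}=\nu^{(k)}+\rho.$$
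Property 1 gives $\alpha_i\ge1$ for $i\le n$, while $\alpha_i=0$ for $i>n$. The vector $p^{(k)}$ is $(P_k,\dots,P_{k+d-1})$ with its mean subtracted. Since $V_k=|p^{(k)}-\rho|^2$,
$$|p^{(k)}|^2\le2\rho\cdot p^{(k)},\qquad\rho\cdot p^{(k)}=\sum_{j=1}^{d-1}\frac{j(d-j)}2\,\alpha_{k+j-1}>0.\tag{2.5}$$
The first relation is an equality for active windows. Also
$$\Delta_{2n}=\sum_{j=1}^dP_j=\sum_{i=1}^n\min(i,d)\,\alpha_i.\tag{2.6}$$
Finally, $\Delta_{2n}$ is non-decreasing in $n$, because a sequence admissible for $n$ is admissible for $n+1$.

### C. Upper bound on the correlation functions

Take a term of (1.2) and fix the time order of its blocks. In each block choose the separations from one point to the others, and list all these vectors in the time order of the blocks. Suppose first that there are $n$ of them, $v_1,\dots,v_n$. By genericity, any $d$ or fewer are independent. Define
$$\Psi_k(u)=\prod_{j=1}^{d-1}|u_k\wedge\dots\wedge u_{k+j-1}|^{-\alpha_{k+j-1}},\qquad U_k=|u_k\wedge\dots\wedge u_{k+d-1}|^{-\alpha_{k+d-1}}.$$
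Factors with zero exponent are omitted, so only $u_1,\dots,u_n$ occur and $\Psi_{n+1}=1$. The $U_k$ are conserved by the flow.

The flow multiplies $\Psi_k$ by $e^{-p^{(k)}\cdot x(t)}$, with $x$ distributed as in (2.1). For $0<\epsilon\le1/2$, Gaussian averaging and (2.5) give
$$\langle\Psi_k(W_tu)^{1-\epsilon}\rangle\le\Psi_k(u)^{1-\epsilon}\,e^{-\epsilon(1-\epsilon)\,t\,\rho\cdot p^{(k)}}.$$
Therefore
$$\int_0^\infty dt\,\langle\Psi_k(W_tu)^{1-\epsilon}\rangle\le\frac C\epsilon\,\Psi_k(u)^{1-\epsilon}.\tag{2.7}$$

Next, apply $|u_k\wedge\dots\wedge u_{k+j}|\le|u_k|\,|u_{k+1}\wedge\dots\wedge u_{k+j}|$ to each factor of $\Psi_{k+1}$. Since the $\alpha_i$ are non-negative,
$$|u_k|^{-s_k}\,\Psi_{k+1}(u)\le U_k\Psi_k(u),\qquad s_k=\sum_{i\in I_k}\alpha_i.\tag{2.8}$$

The rapid decay of the pumping bounds the cumulant of a block by $C\prod_k|u_k|^{-(1-\epsilon)s_k}$, uniformly in $\epsilon$. The product is over the vectors of that block. Now integrate over the times, starting with the latest. For each block use (2.8) once per vector. Then use (2.7) and the independence of the increments of $W$. For a partition with $m$ blocks, the result is at most
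$$C\epsilon^{-m}\Big[\Psi_1(v)\prod_{k=1}^nU_k\Big]^{1-\epsilon}.$$
By (2.6), the bracket is a constant times $r^{-\Delta_{2n}}$. The choice $\epsilon=1/\ln r$ gives $C(\ln r)^m r^{-\Delta_{2n}}$.

For $N=2n$ or $2n-1$, a general partition has $m\le n$ blocks and $n'=N-m\ge n$ vectors. The same argument applies with $n'$ in place of $n$, and $\Delta_{2n'}\ge\Delta_{2n}$. Summing over the finitely many partitions and time orders proves the upper bound in (1.4) for both parities.

### D. Lower bound on the correlation functions

All terms in (1.2) are non-negative, so it is enough to keep one pairing, with separations $v_1,\dots,v_n$.

*Bases.* For $k\le i\le\min(k+d-1,n)$ we construct vectors $w_i^k$ such that $w_k^k,\dots,w_i^k$ is a basis of ${\rm span}(v_k,\dots,v_i)$. Start with $w_i^1=v_i$ and set
$$w_i^{k+1}=w_i^k+c_i^kw_k^k\quad(k<i\le\min(k+d-1,n)),\qquad w_{k+d}^{k+1}=w_k^k\quad(\text{if }k+d\le n).\tag{2.9}$$
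The coefficient $c_i^k$ is chosen so that $w_i^{k+1}\in{\rm span}(v_{k+1},\dots,v_i)$. This is possible because $w_k^k$ is a non-zero multiple of $v_k$. The transformation preserves linear independence, so the basis property passes from $k$ to $k+1$. All the coefficients are independent of $r$.

*Lengths.* For $i\le n$ and $\max(1,i-d+1)\le k\le i+1$, put
$$z_i^k=\sum_{l=k}^{i}\tau_l(q_i-\bar q_l).$$
By (2.3),
$$z_i^1=1\quad(i\le d),\qquad z_i^{\,i-d+1}=0\quad(i>d),\qquad z_i^{\,i+1}=0.\tag{2.10}$$
Moreover, all $z_i^k\ge0$. Indeed, by property 2, the non-zero terms of the sum change sign at most once as $l$ increases, from negative to positive. The complete sum is $\eta_i\ge0$, so every tail is non-negative.

*History.* Let $\ell=\ln r$ and $\ell'=\ell+C_1\sqrt\ell$. Choose times with $t_0=0$ and
$$\tau_k\ell'\le t_k-t_{k-1}\le\tau_k\ell'+1.\tag{2.11}$$
During stage $k$, require (2.2) for the vectors $W_{t_{k-1}}w_i^k$, with the rates $\nu^{(k)}$ and $m=\min(d,n-k+1)$. These $m$ rates are ordered by property 1. We claim that on this event
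$$\ln|W_{t_{k-1}}w_i^k|\le\ell'z_i^k-C_1\sqrt\ell+kC_2\sqrt{\ell'},\tag{2.12}$$
where $C_2$ does not depend on $C_1$.

For $k=1$ this follows from (2.10). Stage $k$ replaces $z_i^k$ by $z_i^k-\tau_k(q_i-\bar q_k)=z_i^{k+1}$, with an error $O(\sqrt{\ell'})$. In particular, $w_k^k$ ends the stage with $z_k^{k+1}=0$. Since every $z_i^{k+1}\ge0$, adding a fixed multiple of $w_k^k$ in (2.9) changes the other bounds only by $O(1)$. The new vector $w_{k+d}^{k+1}=w_k^k$ has the required exponent $z_{k+d}^{k+1}=0$. This proves (2.12), and also
$$\ln|W_{t_k}v_k|\le-C_1\sqrt\ell+(n+1)C_2\sqrt{\ell'}.$$
Take $C_1>(n+1)C_2$. Then $W_{t_k}v_k\to0$ as $r\to\infty$, and every pumping factor is at least $\chi_2(0)/2$.

*Probability.* The contraction estimate is uniform in the initial vectors, and the increments of $W$ are independent. The history therefore has probability at least
$$\exp\Big(-\frac{\ell'}2\sum_k\tau_k|p^{(k)}|^2-C\sqrt{\ell'}\Big).$$
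For active windows, (2.5) gives $\frac12|p^{(k)}|^2=p^{(k)}\cdot\nu^{(k)}$. Using (2.3) and $P_i=0$ for $i>n$, we find
$$\frac12\sum_k\tau_k|p^{(k)}|^2=\sum_k\tau_k\sum_{i\in I_k}P_i(q_i-\bar q_k)=\sum_{i\le n}P_i\eta_i=\Delta_{2n}.$$
The set of times (2.11) has unit volume. Integrating over it proves the lower bound in (1.4).

### E. Odd correlation functions

For $d\ge3$ and $n\ge2$ the last window is inactive. To see this, suppose that $V_n=V_*$. Together with $q_n\ge n+1$ this forces $q_n=n+d$. The $d-1$ entries shared by $I_{n-1}$ and $I_n$ then have the mean
$$n+\frac d2+\frac1{d-1}\le n+d-1.$$
The remaining entry of $I_n$ is $n+d-1$. The remaining entry of $I_{n-1}$ is $q_{n-1}\ge n+d$, which is farther from that mean. Hence $V_{n-1}>V_*$, a contradiction.

Thus $\tau_n=0$, and we may take $t_n=t_{n-1}$ in Sect. II D. Divide $2n-1$ points into $n-2$ pairs and one triple, and let $v_{n-1},v_n$ be two sides of the triple. The same history brings the whole triple to the pumping scale at time $t_{n-1}$. If $\chi_3(0)>0$, this gives the lower bound in (1.4) for $F_{2n-1}$.

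## III. Dimensionalities Two and Three

### A. Two dimensions

For $d=2$ the constraints are $|q_k-q_{k+1}|\le1$. The maximum is attained at $q_k=2n+2-k$ for $k\le n$, and equals $4n-2$. This proves the law proposed in [3] for all $n$.

### B. Three dimensions

Let $d=3$, $n\ge2$ and $\delta_k=q_k-q_{k+1}$, so that $\delta_{n+1}=-1$. The problem (1.3) becomes
$$\Delta_{2n}=3(n-1)+\max\sum_{k=1}^n\min(k,3)\,\delta_k,\qquad\delta_k^2+\delta_k\delta_{k+1}+\delta_{k+1}^2\le3\quad(k\le n).\tag{3.1}$$
Let $a_k$ and $b_k$ be the sums of $\min(i,3)$ over odd and over even $i\le k$, respectively. Write $a=a_n$ and $b=b_n$. Then $a+b=3(n-1)$, while $a-b=-1$ for even $n$ and $a-b=2$ for odd $n$.

On the ellipse $X^2+XY+Y^2\le3$, the maximum of $aX+bY$ is
$$H=2\sqrt{a^2-ab+b^2}=\sqrt{(a+b)^2+3(a-b)^2}.$$
It is attained at $(X,Y)=2(2a-b,\,2b-a)/H$. Since $1/2\le b/a\le2$, both coordinates lie in $[0,\sqrt3]$. Set $\delta_k=X$ for odd $k$ and $\delta_k=Y$ for even $k$. The constraints with $k<n$ hold. So does the last one, which reads $-1\le\delta_n\le2$. The maximum in (3.1) is therefore at least $H$.

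For the opposite inequality, put
$$\omega_k=(-1)^{k+1}\Big(\frac{a_k}a-\frac{b_k}b\Big),\qquad\omega_0=\omega_n=0.$$
The ratio $b_k/a_k$ increases towards $1$ along odd $k$ and decreases towards $1$ along even $k$. Hence $\omega_k\ge0$. Furthermore, $\omega_{k-1}+\omega_k$ equals $\min(k,3)/a$ for odd $k$ and $\min(k,3)/b$ for even $k$. It follows that $\sum_k\omega_k=1$ and that, for every admissible sequence,
$$\sum_{k=1}^n\min(k,3)\,\delta_k=\sum_{k=1}^{n-1}\omega_k\big(a\,\delta_{o(k)}+b\,\delta_{e(k)}\big)\le H.$$
Here $o(k)$ and $e(k)$ are the odd and even members of $\{k,k+1\}$. The maximum is thus exactly $H$, which proves (1.5).

The first exponents are:

| Order $N$ | $\Delta_N$ in $d=3$ |
|---|---|
| 3, 4 | $3+2\sqrt3\approx6.46$ |
| 5, 6 | $6+4\sqrt3\approx12.93$ |
| 7, 8 | $9+\sqrt{84}\approx18.17$ |
| 9, 10 | $12+\sqrt{156}\approx24.49$ |

The first row agrees with [3]. At high orders $\Delta_{2n}=6n-6+O(1/n)$, and the correction depends on the parity of $n$.

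## IV. Arbitrary Dimensionality

### A. Low orders

For $1\le m<d$ define
$$R_m=\sqrt{1+\frac{m^2-1}{3d(d-m)}},\qquad\Sigma_m=\frac{md}2\,(1+R_m).$$
Direct evaluation shows that the window $(c,\dots,c,m+1,\dots,d)$ satisfies $V\le V_*$ exactly when
$$\Big|c-\frac{m+d+1}2\Big|\le\frac{dR_m}2.\tag{4.1}$$

Let $n<d$ and keep only the first constraint in (1.3). Replacing $q_1,\dots,q_n$ by their mean preserves the objective and does not increase $V_1$. The relaxed maximum is therefore $\Sigma_n$, attained at
$$q_1=\dots=q_n=\frac{n+d+1+dR_n}2.\tag{4.2}$$
Apply (4.1) to the other windows, after subtracting $k-1$ from the entries of $I_k$. They are admissible exactly when
$$dR_n-n\le dR_m-m\qquad\text{for all }1\le m\le n.\tag{4.3}$$
Under this condition all the vectors can be contracted together, and
$$\Delta_{2n}=\frac{nd}2\left[1+\sqrt{1+\frac{n^2-1}{3d(d-n)}}\,\right].\tag{4.4}$$
Condition (4.3) always holds for $n\le(d+1)/2$. Indeed, for $2\le m\le(d+1)/2$,
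$$d(R_m-R_{m-1})\le\frac d2\,(R_m^2-R_{m-1}^2)=\frac16\left[\frac{d^2-1}{(d-m)(d-m+1)}-1\right]\le\frac12.$$

For $n=1$ and $n=2$, (4.4) gives the exponents of [3]. For $n=2$, condition (4.3) reads $d\ge1+\sqrt2$. This is the threshold found there from a pole of the resolvent integral.

### B. High orders

The sequence $q_i=2n+2-i$ for $i\le n$ has $|q_i-q_{i+1}|=1$ throughout, so it is admissible by (2.4). Its objective is $2dn-d(d-1)$ for $n\ge d-1$. For smaller $n$ it is $n(n+1)$, which is no less than that expression.

For an upper bound, introduce the weights $g_j=6j(d-j)/[d(d^2-1)]$, whose sum over $j=1,\dots,d-1$ is one. By (2.5), $|p^{(k)}|\le2|\rho|$, and hence
$$\sum_jg_j\alpha_{k+j-1}=\frac{\rho\cdot p^{(k)}}{|\rho|^2}\le2.$$
Summing over $k$ gives $\sum_jg_jP_j\le2n$. Summation by parts gives
$$\frac1d\sum_{j=1}^dP_j-\sum_jg_jP_j=\frac16\sum_jg_j(d-2j-3)\,\alpha_j\le\frac{\max(d-5,0)}3.$$
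Thus
$$2dn-d(d-1)\le\Delta_{2n}\le2dn+\frac d3\max(d-5,0),\tag{4.5}$$
which completes the proof of the main result.

### C. Degenerate geometry

Let the pumping be Gaussian and the $2n$ points distinct but otherwise arbitrary. Let $h$ be the smallest dimension spanned by the $n$ separations of a pairing. If $h<d$ and (4.3) holds with $n=h$, in particular if $h\le(d+1)/2$, then
$$F_{2n}=r^{-\Sigma_h+o(1)},\tag{4.6}$$
whatever the order $2n$.

For the lower bound, take a pairing that spans $h$ dimensions. Apply (2.2) to that subspace, with the rates $\nu^{(1)}$ of the sequence (4.2) for $n=h$, during the time $\ell'/\nu_1^{(1)}$. The first $h$ rates are equal and positive. Since $|p^{(1)}|^2/2=p^{(1)}\cdot\nu^{(1)}=\nu^{(1)}_1\Sigma_h$, the probability is at least $r^{-\Sigma_h-o(1)}$. All $n$ separations are then small, and they remain so for a further unit of time with probability at least $1/2$.

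For the upper bound, take any pairing and put $Z_k=\int_0^\infty\chi_2(W_tv_k)\,dt$. By (2.1),
$$\langle|W_tv|^{-1}\rangle=|v|^{-1}e^{-(d-1)^2t/(2d)}.$$
Since $\chi_2(u)\le C\min(1,|u|^{-1})$, Minkowski's integral inequality shows that every moment of $Z_k$ is bounded as $r\to\infty$. Let $X$ be the product of the $Z_k$ for $h$ independent separations, and $Y$ the product of the others. Hölder's inequality and Sect. II C give
$$\langle XY\rangle\le\langle X\rangle^{1-\epsilon}\langle XY^{1/\epsilon}\rangle^{\epsilon}\le C_\epsilon\,r^{-(1-\epsilon)\Sigma_h+o(1)}.$$
Letting $\epsilon\to0$ proves (4.6).

The case $h=1$ is the collinear anomaly of [3]. In three dimensions there is a coplanar anomaly as well: for $h=2$, the exponent equals $3+2\sqrt3$ at every even order $2n\ge4$.

### D. Discussion

Gaussian statistics would give $F_{2n}\sim F_2^n\propto r^{-dn}$. By (4.4), the exponent is close to this value for $n\ll d$, when the flow has room to contract all the vectors together. By (4.5), for $n\gg d$ each additional pair costs $2d$ on average instead of $d$. The slope $4$ found for $d=2$ in [3] is a special case of this doubling.

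The result has definite limits. Diffusivity is set to zero before $r\to\infty$, and weak diffusion is known to matter at sufficiently large distances [4]. The strain is white in time. Non-negativity of the pumping cumulants is used in the lower bounds, while the upper bounds hold for $|F_N|$ without it. We have not determined the subpower prefactors in (1.4), or the exponents of partly degenerate geometries not covered by (4.6).

## V. Conclusion

In the Batchelor limit of the Kraichnan model, the large-scale decay of generic scalar correlations is governed by one finite convex problem, Eq. (1.3). It describes a history in which the separations reach the pumping scale in turn, while the flow already prepares the following ones. In three dimensions the problem has the closed solution (1.5) at all orders. In any dimension $d\ge3$ odd and even exponents coincide in pairs, and in every dimension the high-order exponents grow twice as fast as the Gaussian ones.

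## References

[1] G. K. Batchelor, J. Fluid Mech. **5**, 113 (1959).

[2] R. H. Kraichnan, Phys. Fluids **11**, 945 (1968); J. Fluid Mech. **64**, 737 (1974).

[3] E. Balkovsky, G. Falkovich, V. Lebedev and M. Lysiansky, *Large-scale properties of passive scalar advection*, Phys. Fluids **11**, 2269 (1999); arXiv:chao-dyn/9901027.

[4] M. Chertkov, I. Kolokolov and V. Lebedev, *Strong effect of weak diffusion on scalar turbulence at large scales*, arXiv:0706.2928.

[5] S. S. Vergeles, JETP **102**, 685 (2006).

[6] G. Falkovich and A. Fouxon, *Anomalous scaling of passive scalar in turbulence and in equilibrium*, arXiv:nlin/0501006.

[7] A. Celani and A. Seminara, *The large-scale structure of passive scalar turbulence*, arXiv:nlin/0501007.

[8] G. Falkovich, K. Gawędzki and M. Vergassola, Rev. Mod. Phys. **73**, 913 (2001).

[9] Y. Le Jan, *On isotropic Brownian motions*, Z. Wahrsch. Verw. Gebiete **70**, 609 (1985).

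[10] D. Bernard, K. Gawędzki and A. Kupiainen, *Slow modes in passive advection*, J. Stat. Phys. **90**, 519 (1998).

[11] R. T. Rockafellar, *Convex Analysis* (Princeton University Press, 1970), Sect. 28.
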